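# Thresholding Bandit for Drug Combinations: The Impact of a Partial Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sample complexity of finding the distribution whose mean is closest to a threshold, when the means are monotone along an arbitrary partial order $P$. Up to universal constants, accuracy $\varepsilon$ at risk $\delta$ costs $(\log i(P)+w\log(1/\delta))/\varepsilon^2$ draws in the worst case, where $i(P)$ is the number of ideals of $P$ and $w$ is its width. The lower bound holds even if only the draws above the threshold are counted, and a polynomial-time algorithm attains it. We also prove an instance-dependent bound and, for finding all the means below the threshold, a formula with the exact constant. The motivation comes from phase 1 trials of drug combinations.

## 1. Introduction

A phase 1 trial looks for the dose whose toxicity is closest to a target level $S$. Garivier, Ménard and Rossi (2017) modelled it as a thresholding bandit with increasing means, and showed that its sample complexity is $T^*(\mu)\log(1/\delta)$ as the risk $\delta$ tends to $0$. In that limit only three doses matter, and the number $K$ of doses drops out. They doubted that this persists at moderate risks. They left that regime open, together with approximate answers and non-Gaussian observations.

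The question becomes harder when several drugs are combined. Raising one dose increases toxicity, but raising one while lowering another has an unknown effect. The treatments are then only partially ordered (Wages et al., 2011), and the boundary of the tolerable region is a curve or a surface (Mander and Sweeting, 2015). We ask how many patients a given partial order saves, at a given risk.

**Content.** The answer depends on two numbers. The width $w$ is the largest number of pairwise incomparable treatments. The number $i(P)$ of ideals counts the possible tolerable regions. For every partial order and every $\delta\le 1/10$, the minimax number of draws needed to find a treatment within $\varepsilon$ of the best is, up to universal constants,
$$\frac{\log i(P)+w\log(1/\delta)}{\varepsilon^2}.\tag{1}$$
The first term pays for locating the boundary and the second for confirming the answer. The minimax number of overdosed patients has the same order. The algorithm is efficient and also applies to binary toxicity outcomes.

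We then give a version that adapts to the instance and costs a constant times $T^*(\mu)\log(1/\delta)$, plus explicit terms free of $\delta$. For identifying the whole tolerable region under a margin, we show that the exact constant is given by a partition function over the ideals.

**Connections to the State of the Art.** The two extreme orders are well understood. Without any order, (1) is the bound of Even-Dar et al. (2006) and Mannor and Tsitsiklis (2004), and instance-wise optimal bounds were obtained by Aronow et al. (2026) and Yao et al. (2026). A total order gives noisy binary search: see Burnashev and Zigangirov (1974), Karp and Kleinberg (2007), Cheshire et al. (2020), Gu and Xu (2023), and Gretta and Price (2023). For general structures, optimal results concern the limit $\delta\to0$ (Degenne et al., 2019; Degenne and Serré, 2026), in which the first term of (1) is invisible.

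Without noise, Linial and Saks (1985a,b) proved that searching a partial order takes $\Theta(\log i(P))$ comparisons. Repeating their comparisons, or running a noisy search separately on each chain, loses an unbounded factor already for two drugs. Tao (2025) studies the related problem of monotone classification in terms of the width, up to polylogarithmic factors. To our knowledge, no tight bound with noise was known for general orders.

Our algorithm searches the chains in turn, each with a prior predicted from the previous ones. Paying for successive searches through the chain rule goes back to Fredman (1976). The prediction uses the Gumbel bounds of Hazan et al. (2013), in the manner of the random playouts of Rakhlin et al. (2012). Taking a median of the visited positions is borrowed from Cheshire et al. (2020) and Gretta and Price (2023). The two new ingredients are a forecast that tolerates errors on earlier chains, which avoids any union bound, and a coding argument showing that one good treatment is as hard to find as an approximate boundary.

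**Organization.** Section 2 gives the lower bounds and Section 3 the algorithms. Section 4 treats the identification of all the means below the threshold, and Section 5 concludes. The proofs are in the appendices.

### 1.1 Notation and Setting

The arms form a known partially ordered set $P$ with $K\ge2$ elements. An ideal is a downward closed subset, and ${\uparrow}A$ and ${\downarrow}A$ are the upward and downward closures of $A$. We write $\max A$ and $\min A$ for the sets of maximal and minimal elements of $A$. Ideals are in bijection with antichains. With $\Lambda=\log i(P)$, we have
$$w\log2\le\Lambda\qquad\text{and}\qquad\log(K+1)\le\Lambda .$$
By Dilworth's theorem, $P$ splits into chains $\mathcal C_1,\dots,\mathcal C_w$, which we fix.

Arm $a$ yields independent $\mathcal N(\mu_a,1)$ observations. The vector $\mu$ belongs to
$$\mathcal I=\{\mu\in\mathbb R^P:\ a<b\Rightarrow\mu_a\le\mu_b\}.$$
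After a translation, $S=0$, and an arm is optimal if it minimizes $|\mu_a|$. Throughout, $\varepsilon\in(0,1]$ and $\delta\in(0,1/10]$. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants.

**Definition of a correct algorithm.** A possibly randomized algorithm draws arms sequentially, stops at a time $\tau$ and returns an arm $\hat a$. We let $N_a$ be its number of draws of $a$.

- It is *$(\varepsilon,\delta)$-correct* if, for all $\mu\in\mathcal I$, it stops almost surely and $|\mu_{\hat a}|\le\min_a|\mu_a|+\varepsilon$ with probability at least $1-\delta$.
- It is *$\delta$-correct* if, for all $\mu\in\mathcal I$ with a unique optimal arm $a^*$, it stops almost surely and $\hat a=a^*$ with probability at least $1-\delta$.

## 2. Lower Bounds

Let $N^+=\sum_{a:\mu_a>\varepsilon}N_a$ be the number of overdosed patients.

**Theorem 1.** *For every $P$ and every $(\varepsilon,\delta)$-correct algorithm, there is $\mu\in\mathcal I$ such that*
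$$\mathbb E_\mu[\tau]\ \ge\ \mathbb E_\mu[N^+]\ \gtrsim\ \frac{\Lambda+w\log(1/\delta)}{\varepsilon^2}.$$

The term $\Lambda$ does not follow directly from Fano's inequality, because the answer carries at most $\log K$ nats and $\Lambda$ may be much larger. The proof shows that a correct algorithm must visit each boundary arm with constant probability. The set of visited arms then reveals a constant fraction of the entropy of the boundary.

Theorem 1 also shows that, in the worst case, slow escalation cannot reduce the order of the number of overdoses, however many patients are available at low doses.

### 2.1 The Two-drug Case

Two drugs with $m\le n$ levels form a grid. Its width is $m$, and its ideals are the $\binom{m+n}{m}$ monotone lattice paths. Thus (1) is of order
$$\frac{m}{\varepsilon^2}\log\frac{n}{m\delta}.$$
For $m=1$ this is binary search. For $m=n$ it is $n\log(1/\delta)/\varepsilon^2$, whereas separate searches of the rows cost $n\log(n/\delta)/\varepsilon^2$.

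For a fixed number $d\ge2$ of drugs with $n$ levels each, $w$ is of order $n^{d-1}$ and $i(P)\le\binom{2n}{n}^{n^{d-2}}$. The complexity is then of order $n^{d-1}\log(1/\delta)/\varepsilon^2$, with constants depending on $d$. Monotonicity removes exactly one dimension.

### 2.2 On the Characteristic Time and the Search Time

Let $\mu$ have a unique optimal arm $a^*$, and let $\mathrm{Alt}(\mu)$ be the set of models in $\mathcal I$ with another unique optimal arm. The proof of Theorem 1 of Garivier et al. (2017) applies unchanged. Every $\delta$-correct algorithm satisfies $\mathbb E_\mu[\tau]\ge T^*(\mu)\,\mathrm{kl}(\delta,1-\delta)$, where
$$T^*(\mu)^{-1}=\sup_{\omega}\ \inf_{\lambda\in \mathrm{Alt}(\mu)}\sum_a\omega_a\frac{(\mu_a-\lambda_a)^2}{2}$$
and $\omega$ ranges over the probability vectors on $P$.

To describe $T^*$, define the margin of $a$ over $b$ by
$$g_{a,b}(\lambda)=\begin{cases}-\lambda_a-\lambda_b&\text{if }b<a,\\ \lambda_a+\lambda_b&\text{if }b>a,\\ |\lambda_b|-|\lambda_a|&\text{otherwise.}\end{cases}$$
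Then $g_{b,a}=-g_{a,b}$, and $g_b:=g_{a^*,b}(\mu)>0$ for $b\ne a^*$. Let $P^-$ and $P^+$ be the sets of suboptimal arms with negative and positive means. The *challengers* are $B=\max P^-\cup\min P^+$, and the gap is $\Delta=\min_{b\in B}g_b$.

Reversing the order and the signs if necessary, assume $\mu_{a^*}\le0$. Put $B_0=\{b\in\max P^-:b<a^*\}$ and $B_1=B\setminus B_0$.

**Proposition 2.** *We have $\widetilde T\le T^*(\mu)\le16\,\widetilde T$, where*
$$\widetilde T=\sum_{b\in B_1}g_b^{-2}+\min\Big(\mu_{a^*}^{-2},\ \sum_{b\in B_0}g_b^{-2}\Big).$$

The minimum appears because all the challengers in $B_0$ can be dismissed at once by checking the sign of $\mu_{a^*}$.

The characteristic time ignores the cost of finding the challengers. For $\mu\in[-1,1]^P$, let $V_r=\{a:|\mu_a|\le2^{-r}\}$ with the induced order, and let $r^*$ be the largest integer $r$ with $|V_r|\ge2$. We define the *search time* $T^\circ$ and its width counterpart $W$ by
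$$T^\circ(\mu)=\sum_{r=0}^{r^*}4^r\log i(V_r),\qquad W(\mu)=\sum_{r=0}^{r^*}4^r\,w(V_r)\le\frac{T^\circ(\mu)}{\log 2}.$$

**Proposition 3.** *For every such $\mu$ and every $\delta$-correct algorithm, there is a model $\mu'$ with a unique optimal arm such that $T^\circ(\mu')\le T^\circ(\mu)$, $|\mu'_b|\ge|\mu_b|$ for every suboptimal arm $b$ of $\mu'$, and*
$$\mathbb E_{\mu'}[\tau]\gtrsim T^\circ(\mu)/\log(2+\Lambda).$$

## 3. A Minimax Optimal Algorithm

Write $\mathcal C_j=\{x_{j,1}<\dots<x_{j,n_j}\}$. Add virtual arms $x_{j,0}$ and $x_{j,n_j+1}$, which are never drawn and whose true and empirical means are $-\infty$ and $+\infty$.

A *cut* of $\mathcal C_j$ is an integer $c\in\{0,\dots,n_j\}$. An ideal $I$ is determined by its cuts $c_j(I)=|I\cap\mathcal C_j|$. A cut $c$ is *$\varepsilon$-good* if
$$\mu_{x_{j,c}}\le\varepsilon\quad\text{and}\quad\mu_{x_{j,c+1}}\ge-\varepsilon .$$
The good cuts of a chain form an interval. The algorithm keeps a penalty $\psi_j(c)$ for each cut, initially zero.

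> **Algorithm 1: Search$(\varepsilon,\delta)$.** Let $L=\lceil\log(1/\delta)\rceil$ and $m=\lceil50/\varepsilon^2\rceil$. For $j=1,\dots,w$, apply the following rules.
>
> **Forecast.** Repeat $(n_j+1)^2$ times: generate independent centered Gumbel variables $G_{k,c}$ of unit scale, find an ideal $I$ maximizing
> $$\sum_{k\ge j}G_{k,c_k(I)}-\sum_{k<j}\psi_k(c_k(I)),\tag{2}$$
> and record $c_j(I)$. Let $q_j$ be the average of the empirical law of these records and the uniform law on the cuts.
>
> **Sampling rule.** At each step, let $c$ be a median of the weights $q_je^{-\psi_j}$. Draw $x_{j,c}$ and $x_{j,c+1}$ $m$ times each, and let $Y$ and $Y'$ be the means of these fresh draws.
> - If $Y>\varepsilon/2$, *reject*: add $\log2$ to the penalty of all cuts $\ge c$.
> - Otherwise, if $Y'<-\varepsilon/2$, *reject*: add $\log 2$ to the penalty of all cuts $\le c$.
> - Otherwise, *vote* for $c$.
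>
> **Stopping rule.** Leave the chain when its votes outnumber its rejections by $L$.
>
> **Decision rule.** Let $\hat c_j$ be a median of its votes.

**Proposition 4.** *For every $\mu\in\mathcal I$ and each $j$, the cut $\hat c_j$ is $\varepsilon$-good with probability at least $1-\delta$. For every $x>0$, with probability at least $1-2e^{-x}$, the number of draws is at most*
$$102\,(2wL+70\Lambda+17x)/\varepsilon^2 .$$

The guarantee is for each chain separately, and many chains may be wrong in a given run. This suffices, because only the chain of the optimal arm matters.

To select an arm, run Search$(\varepsilon/2,\delta/2)$. Enter the at most $2w$ real arms $x_{j,\hat c_j},x_{j,\hat c_j+1}$ in a knockout tournament, as in Feige et al. (1994). In round $k\ge1$, pair the survivors, with a bye if their number is odd. Draw each paired arm $\lceil2\varepsilon_k^{-2}\log(2^{k+3}/\delta)\rceil$ times, where $\varepsilon_k=0.9^{k-1}\varepsilon/40$. In each pair, keep the arm whose empirical mean is closer to $0$.

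**Theorem 5 (Minimax optimality).** *For every $P$, this algorithm is $(\varepsilon,\delta)$-correct, and for all $\mu\in\mathcal I$,*
$$\mathbb E_\mu[\tau]\lesssim\frac{\Lambda+w\log(1/\delta)}{\varepsilon^2}.$$

### 3.1 On the Implementation of Algorithm 1

The algorithm never counts ideals. A function $\sum_k\phi_k(c_k(I))$ equals a constant plus $\sum_{x\in I}\theta_x$, where $\theta_{x_{k,c}}=\phi_k(c)-\phi_k(c-1)$. Maximizing (2) is therefore a maximum-weight closure problem, which one minimum cut solves (Picard, 1976). A whole run needs at most $4K^2$ minimum cuts, and $O(K)$ arithmetic operations per step besides the draws.

### 3.2 Adaptation to the Instance

Algorithm 1 also gives exact identification without any knowledge of the gaps.

**Theorem 6.** *There is a $\delta$-correct algorithm such that, for every $\mu\in\mathcal I\cap[-1,1]^P$ with a unique optimal arm,*
$$\mathbb E_\mu[\tau]\ \lesssim\ T^*(\mu)\log\frac1\delta+T^\circ(\mu)+\ell\,\big(T^*(\mu)+W(\mu)\big),$$
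*where $\ell=\log(2w)+\log\log(32/\Delta)$.*

The first term is necessary on every instance. The second is necessary up to a logarithmic factor, in the sense of Proposition 3.

The proofs of Proposition 4 and Theorems 5 and 6 use only that the observations are independent and $1$-sub-Gaussian. These three results therefore hold for Bernoulli toxicities, with $T^*$ still denoting the Gaussian quantity.

## 4. All the Means below the Threshold

A trial may aim at the whole tolerable region. Call an ideal $J$ an *$\varepsilon$-contour* if
$$\{a:\mu_a<-\varepsilon\}\subset J\subset\{a:\mu_a\le\varepsilon\}.$$

**Theorem 7.** *For every $P$, the minimax expected number of draws needed on $\mathcal I$ to return an $\varepsilon$-contour with probability at least $1-\delta$ is of order*
$$\frac{\Lambda+w\log(w/\delta)}{\varepsilon^2}.$$
*It is attained by returning ${\downarrow}\{x_{j,\hat c_j}:\hat c_j\ge1\}$ after Search$(\varepsilon,\delta/w)$.*

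Under a known margin we can identify the constant. Let $\mathfrak N$ be the minimax expected number of draws needed to return $\{a:\mu_a<0\}$ with probability at least $1-\delta$, over the models of $\mathcal I$ with $|\mu_a|\ge\varepsilon$ for all $a$. Let $\partial I=\max I\cup\min(P\setminus I)$, and let
$$\kappa=\mathbb E\log\frac{2}{1+e^{-2\varepsilon Y}},\qquad Y\sim\mathcal N(\varepsilon,1).$$
This is the capacity of the Gaussian channel with inputs $\pm\varepsilon$. It satisfies $\kappa\asymp\varepsilon^2$, and $\kappa\sim\varepsilon^2/2$ as $\varepsilon\to0$. Define
$$F=\frac1\kappa\log\sum_{I\text{ ideal}}\delta^{-\kappa|\partial I|/(2\varepsilon^2)} .$$

**Theorem 8.** *For each $\eta\in(0,1/2]$ there is $C_\eta$ such that, for all $P$, $\varepsilon$ and $\delta$,*
$$(1-\eta-\delta)F-C_\eta\frac{w}{\varepsilon^2}\ \le\ \mathfrak N\ \le\ (1+\eta)F+C_\eta\frac{w\log(2w)}{\varepsilon^2}.$$

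Some ideal has at least $w$ boundary arms, so
$$F\ge\max\Big(\frac\Lambda\kappa,\ \frac{w\log(1/\delta)}{2\varepsilon^2}\Big).\tag{3}$$
Hence $\mathfrak N\sim F$ whenever $\delta\to0$ and $w\log(2w)=o(\Lambda+w\log(1/\delta))$, however fast $K$ grows.

On a chain, $F\approx\kappa^{-1}\log K+\varepsilon^{-2}\log(1/\delta)$. This is the Gaussian form of the two-phase formulas of Burnashev (1976) and Gu and Xu (2023). In general the two worst-case costs do not simply add, since the most numerous ideals need not have the largest boundaries. We do not claim that the algorithm behind Theorem 8 runs in polynomial time.

## 5. Conclusion

At every risk level, a partial order affects the minimax complexity of dose-ranging only through its width and its number of ideals. The same two numbers govern the number of overdoses and the cost of finding the whole tolerable region.

The bound of Theorem 6 is not instance-optimal up to constants. Even without any order, such a result involves the gap entropy, and its analogue for a general order remains to be found. Our numerical constants are large, and our algorithms may skip doses. Tuning them for small trials is a separate task.

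## Appendix A. Proofs for the Lower Bounds

We use the following standard facts (Kaufmann et al., 2016, Lemma 1). The divergence between the laws under $\mu$ and $\lambda$ of the history up to a $\mathbb P_\mu$-integrable stopping time is $\sum_a\mathbb E_\mu[N_a](\mu_a-\lambda_a)^2/2$. If some event has probability at least $1-\delta$ under one law and at most $\delta$ under the other, this divergence is at least
$$\mathrm{kl}(\delta,1-\delta)\ge\log\frac1{2.4\,\delta}\ge\frac12\log\frac1\delta .$$
We may assume that the expected stopping times are finite, except in Theorem 1. There we only need $\mathbb E[N^+]<\infty$, since the models being compared differ only on overdosed arms.

### A.1 Proof of Theorem 1

For each nonempty antichain $A$, fix $x_A\in A$. Let $\mu^A$ equal $2\varepsilon$ at $x_A$, $4\varepsilon$ on the rest of ${\uparrow}A$, and $-4\varepsilon$ elsewhere. For $x\in A\setminus\{x_A\}$, let $\mu^{A,x}$ be $\mu^A$ with the mean of $x$ moved to $0$.

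These models belong to $\mathcal I$. The only acceptable answer is $x_A$ under $\mu^A$, and $x$ under $\mu^{A,x}$. Under $\mu^A$, the variable $N^+$ counts the draws in ${\uparrow}A$. Let $M=\max_A\mathbb E_{\mu^A}[N^+]$.

**The confirmation term.** If $w\ge2$, take $|A|=w$. Comparing $\mu^A$ with $\mu^{A,x}$ gives $8\varepsilon^2\,\mathbb E_{\mu^A}[N_x]\ge\mathrm{kl}(\delta,1-\delta)$ for $w-1$ arms $x$.

If $w=1$, let $A$ consist of the lowest arm and $A'$ of the highest. Comparing $\mu^A$ with $\mu^{A'}$ gives $32\varepsilon^2M\ge\mathrm{kl}(\delta,1-\delta)$. In both cases,
$$64\,\varepsilon^2M\ge w\log(1/\delta).\tag{4}$$

**Boundary arms are visited.** Let $n=\lfloor1/(64\varepsilon^2)\rfloor$. Let $Q$ consist of $\hat a$ and of the arms drawn more than $n$ times. We claim that
$$\mathbb P_{\mu^A}(x\notin Q)\le1/2\qquad\text{for all }x\in A.\tag{5}$$
This is clear for $x=x_A$. For another $x$, interrupt the algorithm when it is about to draw $x$ for the $(n+1)$-th time. The interrupted history determines whether $x\in Q$, and its laws under $\mu^A$ and $\mu^{A,x}$ have divergence at most $8\varepsilon^2n\le1/8$. By Pinsker's inequality,
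$$\mathbb P_{\mu^A}(x\notin Q)\le\mathbb P_{\mu^{A,x}}(x\notin Q)+1/4\le\delta+1/4 ,$$
which proves (5). Note also that $|Q\cap{\uparrow}A|\le1+64\varepsilon^2N^+$.

**The visited arms encode the boundary.** Draw $A$ uniformly among the nonempty antichains, and run the algorithm under $\mu^A$. Since $i(P)\ge3$, the entropy satisfies $H(A)=\log(i(P)-1)\ge\Lambda/2$.

The set $A_j=A\cap\mathcal C_j$ has at most one element. Let $p_j$ be its conditional law given $A_1,\dots,A_{j-1}$. Let $u_j$ give mass $2^{-k}$ to the $k$-th highest element of $Q\cap\mathcal C_j$. Then $v_j=(p_j+u_j+\mathbf 1_{\emptyset})/3$ has total mass at most one and depends only on $Q,A_1,\dots,A_{j-1}$.

If $A_j=\{x\}$ with $x\in Q$, the rank of $x$ from the top of $Q\cap\mathcal C_j$ is at most $|Q\cap{\uparrow}A\cap\mathcal C_j|$. In every case, therefore,
$$\log\frac1{v_j(A_j)}\le\log3+|Q\cap{\uparrow}A\cap\mathcal C_j|\log2+\mathbf 1\{A_j\not\subset Q\}\log\frac1{p_j(A_j)} .$$
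The last logarithm is a function of $A$. Given $A$, the indicator has mean at most $1/2$ by (5). Summing over $j$ and using Gibbs' inequality,
$$H(A\mid Q)\le w\log3+(1+64\varepsilon^2M)\log2+H(A)/2 .$$

The mutual information $H(A)-H(A\mid Q)$ is at most the average divergence of the history to its law under any fixed model. Choosing the constant model $-4\varepsilon$ bounds it by $32\varepsilon^2M$. Thus $\Lambda\lesssim w+\varepsilon^2M$, and (4) concludes the proof. ∎

### A.2 Proof of Proposition 3

The preceding proof uses correctness only on the models $\mu^A$ and $\mu^{A,x}$, which have unique optimal arms. Fix $r\le r^*$ and apply it to the order $V_r$ with $4\varepsilon=2^{-r}$, keeping the means $\mu_a$ outside $V_r$. The resulting models are monotone on $P$, and their optimal arms lie in $V_r$.

We obtain $\mu'$ with $\mathbb E_{\mu'}[\tau]\gtrsim4^r\log i(V_r)$. Its suboptimal arms in $V_r$ satisfy $|\mu'_b|=2^{-r}\ge|\mu_b|$. Its sets $V_0,\dots,V_r$ are those of $\mu$, and its next set is a singleton. So $T^\circ(\mu')\le T^\circ(\mu)$.

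The terms of $T^\circ(\mu)$ with $r\le r^*-\log_4\Lambda$ sum to $O(4^{r^*})$, which is at most a constant times the last term. Hence the largest term is $\gtrsim T^\circ(\mu)/\log(2+\Lambda)$, and we choose $r$ accordingly. ∎

### A.3 Expression of the Characteristic Time

Given an arm $a$ and any set $J\subset P$, let
$$B^-=\max(J\setminus\{a\}),\qquad B^+=\min\big(P\setminus(J\cup\{a\})\big).$$
Call $b\in B^-$ *shielded* if $b<a$, and $b\in B^+$ shielded if $b>a$. To each $b\in B^\pm$ attach the linear form $\pm(\lambda_b+\lambda_a)$. If $b$ is not shielded, also attach $\pm(\lambda_b-\lambda_a)$.

Let $\mathcal F_0$ be the list of all these forms. Let $\mathcal F_\pm$ be obtained from it by replacing the forms of the shielded arms of $B^\pm$ with the single form $\pm\lambda_a$.

**Lemma 9.**

*(i) If all the forms of one of the three lists are positive at $\lambda\in\mathcal I$, then $a$ is optimal for $\lambda$.*

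*(ii) If $a=a^*$ and $J\setminus\{a\}=P^-$, then one of the lists satisfies $\min_ff(\mu)\ge\Delta/\sqrt w$ and $\sum_ff(\mu)^{-2}\le2\widetilde T$.*

*Proof.* (i) The forms, together with monotonicity for the shielded arms, give $\pm\lambda_b\ge|\lambda_a|$ for all $b\in B^\pm$. Every arm other than $a$ is below an arm of $B^-$ or above an arm of $B^+$.

(ii) Recall that we assume $\mu_{a^*}\le0$. Each form attached to $b$ is at least $g_b$ at $\mu$. Take $\mathcal F_-$ if $\mu_{a^*}^{-2}<\sum_{B_0}g_b^{-2}$, in which case $\mu_{a^*}^{-2}<w/\Delta^2$. Otherwise take $\mathcal F_0$. ∎

*Proof of Proposition 2.* For each form $f$ of the list in Lemma 9(ii), allocate $4f(\mu)^{-2}$ to each of its at most two arms. Call $n$ the total allocation, so that $\sum_an_a\le16\widetilde T$. By Lemma 9(i), any $\lambda\in\mathrm{Alt}(\mu)$ has $f(\lambda)\le0$ for some $f$. Then $\sum_an_a(\mu_a-\lambda_a)^2/2\ge1$, which proves the upper bound.

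For the lower bound, any $\lambda\in\mathcal I$ with $g_{a^*,b}(\lambda)\le0$ lies in the closure of $\mathrm{Alt}(\mu)$. Indeed, a small upward shift of ${\uparrow}a^*$, or a small downward shift of ${\downarrow}a^*$, leaves $b$ fixed and gives $|\lambda_b|<|\lambda_{a^*}|$. A further small perturbation within $\mathcal I$ makes the optimal arm unique.

Let $n=T^*\omega$ for an optimal $\omega$, so that $\sum_an_a(\mu_a-\lambda_a)^2\ge2$ on this closure. All the arms below $a^*$ are in $P^-$, and all those above it are in $P^+$. The following moves therefore preserve monotonicity.

- For $b\in B_1$, move $\mu_b$ towards $0$ until $|\mu_b|=|\mu_{a^*}|$. This gives $n_bg_b^2\ge2$.
- For $b\in B_0$, move $\mu_b$ and $\mu_{a^*}$ to $0$. This gives $n_{a^*}\mu_{a^*}^2+n_b\mu_b^2\ge2$.

The second move shows that either $n_{a^*}\ge\mu_{a^*}^{-2}$, or $n_b\ge\mu_b^{-2}\ge g_b^{-2}$ for all $b\in B_0$. Summing gives $T^*\ge\widetilde T$. ∎

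## Appendix B. Correctness and Optimality of Algorithm 1

### B.1 The Forecast

**Lemma 10.** *There is a random variable $Z\ge1$ with $\mathbb E[Z]\le i(P)^5$ such that, at any time during the search of any chain $j$, and for every ideal $I$,*
$$\prod_{k\le j}\sum_cq_k(c)e^{-\psi_k(c)}\ \ge\ \frac1Z\exp\Big(-\sum_{k\le j}\psi_k(c_k(I))\Big).$$

*Proof.* Centered Gumbel variables satisfy $\mathbb E\max_c(M_c+G_c)=\log\sum_ce^{M_c}$ for fixed $(M_c)$, and the maximizer has law proportional to $e^{M_c}$. Also $\mathbb E[e^{G/2}]=\sqrt\pi\,e^{-\gamma/2}$, where $\gamma$ is Euler's constant.

Treating the penalties as fixed, define
$$\Phi_j=\mathbb E_G\max_I\Big[\sum_{k>j}G_{k,c_k(I)}-\sum_{k\le j}\psi_k(c_k(I))\Big].$$
Since the $G_{k,c}$ are centered,
$$\Phi_j\ge-\sum_{k\le j}\psi_k(c_k(I))\qquad\text{for every }I.\tag{6}$$
By Jensen's inequality,
$$0\le\Phi_0\le2\log\sum_I\mathbb E\exp\Big(\frac12\sum_kG_{k,c_k(I)}\Big)=2\Lambda+w(\log\pi-\gamma).$$

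Let $p_j$ be the exact law of the cut recorded from (2). Let $M_c$ be the maximum of $\sum_{k>j}G_{k,c_k(I)}-\sum_{k<j}\psi_k(c_k(I))$ over the ideals with $c_j(I)=c$. Such ideals exist for every $c$. Integrating over the variables $G_{j,\cdot}$ first gives
$$\Phi_{j-1}=\mathbb E_G\log\sum_ce^{M_c},\qquad p_j(c)=\mathbb E_G\frac{e^{M_c}}{\sum_{c'}e^{M_{c'}}}.$$
Bounding a maximum by a log-sum-exp and then using Jensen's inequality,
$$\Phi_j\le\mathbb E_G\log\sum_ce^{M_c-\psi_j(c)}\le\Phi_{j-1}+\log\sum_cp_j(c)e^{-\psi_j(c)} .\tag{7}$$
This holds for every function $\psi_j$.

Let $e_j$ be the Euclidean distance between $p_j$ and the empirical law of the records. Given the past, $\mathbb E[e_j]\le1/(n_j+1)$. Hence $p_j\le\rho_jq_j$, where $\rho_j=2(1+(n_j+1)e_j)$ has conditional mean at most $4$.

Set $Z=e^{\Phi_0}\prod_j\rho_j$, with $\rho_j=1$ if chain $j$ is never reached. Summing (7) and using (6) gives the stated inequality. Finally,
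$$\mathbb E[Z]\le i(P)^2(4\pi e^{-\gamma})^w\le i(P)^2\,8^w\le i(P)^5.\qquad∎$$

### B.2 Proof of Proposition 4

Call a step *faulty* if $Y$ or $Y'$ is more than $\varepsilon/2$ away from its mean. Given the past, this has probability at most $4e^{-m\varepsilon^2/8}\le0.008$.

Let $E_t$ count the faulty steps among the first $t$. Since $1+0.008(e^4-1)\le e^{0.4}$, the process $\exp(4E_t-0.4t)$ is a supermartingale. By Ville's inequality, with probability at least $1-e^{-x}$,
$$E_t\le t/10+x/4\qquad\text{for all }t.\tag{8}$$
The same holds when the steps are counted from the start of a given chain.

Let $I^*=\{a:\mu_a\le0\}$. At a step that is not faulty, a vote goes to an $\varepsilon$-good cut, and a rejection does not penalize $c_j(I^*)$. For instance, $Y>\varepsilon/2$ then implies $\mu_{x_{j,c}}>0$, and so $c_j(I^*)<c$.

**Number of draws.** Let $R_t$ count the rejections among the first $t$ steps, over all chains. A rejection halves a set of cuts carrying at least half of the weight, so it multiplies the total weight of its chain by at most $3/4$. Lemma 10 with $I=I^*$ gives
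$$R_t\log(4/3)\le\log Z+E_t\log2 .$$
The stopping rule gives $t\le2R_t+wL$. On the event (8), every step number $t$ that is reached therefore satisfies
$$t\le wL+6.96\log Z+0.483\,t+1.21\,x,$$
and so $t\le2wL+14\log Z+3x$.

By Markov's inequality, $\log Z\le5\Lambda+x$ with probability at least $1-e^{-x}$. Each step uses at most $102/\varepsilon^2$ draws. This proves the tail bound, and shows that the algorithm stops almost surely.

**Correctness.** If chain $j$ ends with $R$ rejections, it has $R+L$ votes and $2R+L$ steps. Apply (8) to this chain with $x=L$. With probability at least $1-\delta$, its number of faulty steps is at most
$$R/5+0.35\,L<(R+L)/2 .$$
A strict majority of its votes then lie in the interval of good cuts, and so does their median. ∎

### B.3 Proof of Theorem 5

Fix an optimal arm $a^*$, lying in $\mathcal C_j$. With probability at least $1-\delta/2$, the cut $\hat c_j$ is $\varepsilon/2$-good. If $a^*\le x_{j,\hat c_j}$, then $\mu_{a^*}\le\mu_{x_{j,\hat c_j}}\le\varepsilon/2$. The other case is symmetric. So some entrant $x$ satisfies $|\mu_x|\le\max(|\mu_{a^*}|,\varepsilon/2)$.

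In round $k$, consider the match of the best survivor. Both of its empirical means are $\varepsilon_k$-accurate, except with probability $\delta2^{-k-1}$. In that case the smallest value of $|\mu_a|$ among the survivors grows by at most $2\varepsilon_k$. Since $\sum_k2\varepsilon_k=\varepsilon/2$, the algorithm is $(\varepsilon,\delta)$-correct.

At most $w2^{3-k}$ arms play in round $k$. The tournament therefore costs
$$\lesssim\frac{w}{\varepsilon^2}\sum_{k\ge1}1.62^{-k}\big(k+\log(1/\delta)\big)\lesssim\frac{w\log(1/\delta)}{\varepsilon^2}.$$
Integrating the tail bound of Proposition 4 concludes the proof. ∎

### B.4 Proof of Theorem 6

We first construct a *trial* with two properties. On any model, it returns a wrong arm with probability at most $\delta$. With probability at least $0.9$, it returns an arm within $N(\delta)$ draws, where $N(\delta)$ is a constant times the claimed bound.

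The trial has three stages and uses fresh draws throughout. Note that $|\mu_b|\ge\Delta/2$ for all $b\ne a^*$, so $\log(r^*+1)\lesssim\ell$.

**Stage 1: signs.** Start from $Q_0=P$ and $r=0$. While $|Q_r|\ge2$, use Proposition 4, as in Theorem 7, to compute two contours of $Q_r$ at the thresholds $\pm2^{-r-2}$. Each has accuracy $2^{-r-3}$ and risk $10^{-3}(r+1)^{-2}$. Declare *low* the arms inside the lower contour, and *high* the other arms outside the upper contour. The remaining arms form $Q_{r+1}$.

Suppose that these contours are correct. The arms classified in round $r$ then have the declared sign and satisfy $|\mu_a|\ge2^{-r-3}$. Moreover $Q_{r+1}\subset V_{r+1}$, so the loop exits at some $r'\le r^*+1$.

If one arm $z$ remains, classify it by the sign of the mean of $O(4^{r'})$ draws. Either $z=a^*$, or $a^*$ was classified earlier and $|\mu_z|>|\mu_{a^*}|\ge2^{-r'-2}$. In the second case the sign is right with probability at least $0.999$.

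Unless an error occurred, the set $J$ of low arms thus satisfies $J\setminus\{a^*\}=P^-$. The expected cost up to the first error is $\lesssim T^\circ+\ell W$.

**Stage 2: candidate.** Activate the at most $2w$ arms of $\max J\cup\min(P\setminus J)$. If Stage 1 succeeded, this set contains $a^*$ and is contained in $B\cup\{a^*\}$.

In round $k=0,1,\dots$, draw each active arm $O(4^k\log(2w(k+1)))$ times, so that all the empirical means $\hat\mu$ are $2^{-k}$-accurate except with probability $10^{-3}(k+1)^{-2}$. Remove $b$ if $g_{b',b}(\hat\mu)>2^{1-k}$ for some active $b'$. Stop when a single arm $\hat a$ remains.

If all the estimates are accurate, $a^*$ is never removed, and $b$ is removed as soon as $2^{2-k}<g_b$. The cost is then $\lesssim\ell\sum_{b\in B}g_b^{-2}$. The sum over $B_1$ is at most $T^*$ by Proposition 2. Since $B_0$ is an antichain, grouping its arms by the dyadic scale of $|\mu_b|$ gives
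$$\sum_{b\in B_0}g_b^{-2}\le\sum_{b\in B_0}\mu_b^{-2}\le4W .$$

**Stage 3: confirmation.** Form the three lists of Appendix A.3 from $(\hat a,J)$, and process them in parallel. Within a list, test the forms one after another. Return $\hat a$ as soon as all the forms of one list have been accepted.

To test $f$, for $k=0,1,\dots$ draw its arms $\lceil4^{k+1}\log(6(k+1)^2/\delta)\rceil$ times each, and accept when $f(\hat\mu)>2^{-k}$. In round $k$, a deviation of size $2^{-k}$ in a given direction has probability at most $\delta/(6(k+1)^2)$.

A form with $f(\mu)\le0$ is thus accepted with probability at most $\delta/3$. If $\hat a\ne a^*$, each list contains such a form by Lemma 9(i). So the trial errs with probability at most $\delta$, whatever happened in the first two stages.

If $0<f(\mu)\le2$, each round with $2^{1-k}\le f(\mu)$ accepts with probability at least $59/60$. The expected cost of the test is then
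$$\lesssim f(\mu)^{-2}\big(\log(1/\delta)+\log\log(32/f(\mu))\big).$$
By Lemma 9(ii), after two successful stages the expected cost of Stage 3 is $\lesssim T^*(\log(1/\delta)+\ell)$.

The first two stages fail with probability below $0.01$. Markov's inequality, applied to the cost up to the first failure, gives the second property of the trial.

**From trials to an algorithm.** As in Chen and Li (2015), run independent trials $k=1,2,\dots$ with risks $\delta2^{-k}$. Trial $k$ draws at the odd multiples of $2^{k-1}$, and the first answer produced is returned. The total risk is at most $\delta$.

The first $k-1$ trials all exceed their budgets with probability at most $10^{1-k}$. Therefore
$$\mathbb E_\mu[\tau]\le\sum_{k\ge1}10^{1-k}\,2^k\,N(\delta2^{-k})\lesssim N(\delta).$$
The same argument gives almost sure stopping for means outside $[-1,1]$, with a different finite budget. ∎

## Appendix C. Proofs for Section 4

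### C.1 Proof of Theorem 7

The upper bound follows from Proposition 4 and a union bound over the chains.

For the lower bound, let $\nu^I$ equal $-2\varepsilon$ on the ideal $I$ and $2\varepsilon$ elsewhere. Its only $\varepsilon$-contour is $I$. For $I$ uniform, Fano's inequality with the zero model as reference gives $(1-\delta)\Lambda-\log2\le2\varepsilon^2\,\mathbb E[\tau]$. The left side is $\gtrsim\Lambda$.

Next fix an antichain $A$ of size $w$. Let $I$ be the union of $({\downarrow}A)\setminus A$ and a uniformly random subset of $A$. At time $\tau$, the signs of the arms of $A$ are independent under the posterior. Let $e_a\le1/2$ be the posterior probability of the less likely sign of $a$.

The log-likelihood ratio of the true sign of $a$ has mean $8\varepsilon^2\,\mathbb E[N_a]$, and posterior mean $\mathrm{kl}(e_a,1-e_a)$. Hence
$$8\varepsilon^2\,\mathbb E[\tau]\ge\mathbb E\sum_{a\in A}\mathrm{kl}(e_a,1-e_a).$$

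The posterior probability of error is at least $1-\exp(-\sum_ae_a)$. By Markov's inequality, it is at most $2\delta$ with probability at least $1/2$, and then $\sum_ae_a\le2.5\,\delta$. The map $e\mapsto\mathrm{kl}(e,1-e)$ is convex and decreasing on $(0,1/2]$. On this event the sum is therefore at least
$$w\,\mathrm{kl}\Big(\frac{2.5\,\delta}{w},1-\frac{2.5\,\delta}{w}\Big)\gtrsim w\log\frac w\delta.\qquad∎$$

### C.2 The Lower Bound in Theorem 8

Let $L=\log(1/\delta)$, and let $\pi(I)$ be proportional to $\delta^{-\kappa|\partial I|/(2\varepsilon^2)}$. For every ideal $I$,
$$F=\frac1\kappa\log\frac1{\pi(I)}+\frac{|\partial I|\,L}{2\varepsilon^2}.\tag{9}$$
Draw $I$ from $\pi$, and let the means be $-\varepsilon$ on $I$ and $\varepsilon$ elsewhere. Put $M=\lceil1/(\eta\kappa)\rceil$. We count separately the first $M$ draws of each arm and the later ones.

Consider a reference law under which the arms are independent. The first $M$ observations of an arm are independent draws from $\frac12\mathcal N(\varepsilon,1)+\frac12\mathcal N(-\varepsilon,1)$. The later ones are independent Gaussians sharing a single mean, equal to $\pm\varepsilon$ according to a fair coin.

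In the log-likelihood ratio against this law, each early draw contributes $\kappa$ in expectation. The later draws of an arm contribute at most $\log2$ in total, and at most $\tau/M$ arms have later draws. Fano's inequality gives
$$H(\pi)-\delta\Lambda-\log2\le\kappa\,\mathbb E\sum_a\min(N_a,M)+\eta\kappa\,\mathbb E[\tau].$$

Flipping the sign of an arm $a\in\partial I$ gives another admissible model, with a different answer. Hence $\mathbb E[N_a\mid I]\ge(L-1)/(2\varepsilon^2)$, and
$$\mathbb E\sum_a(N_a-M)_+\ge\mathbb E|\partial I|\,\Big(\frac{L-1}{2\varepsilon^2}-M\Big).$$

Divide the first inequality by $\kappa$ and add the second. Using (9), (3) and $|\partial I|\le2w$, we get
$$(1+\eta)\,\mathbb E[\tau]\ge(1-\delta)F-C_\eta w/\varepsilon^2.\qquad∎$$

### C.3 The Upper Bound in Theorem 8

We need a search on one chain that reaches the capacity. We use the rule of Burnashev and Zigangirov (1974), with the log-odds analysis of Naghshvar et al. (2015). The constant $C_\eta$ may change from line to line.

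**Lemma 11.** *Consider a chain with $|\mu_a|\ge\varepsilon$ for all $a$, and let $c^*$ be its true cut. Let $q$ be a positive law on the cuts and let $\beta\ge1$. There is a procedure that returns $c^*$ with probability at least $1-e^{-\beta}$, using in expectation at most*
$$\big(1+O(\eta)\big)\frac h\kappa+C_\eta\frac\beta{\varepsilon^2}$$
*draws, where $h=\log(1/q(c^*))$.*

*Proof.* Maintain the posterior obtained from $q$ as if all the means were $\pm\varepsilon$. Let $c$ be a posterior median. Let $l,p,r$ be the masses of the cuts below, at and above $c$. Draw $x_c$ with probability $(\frac12-r)/p$, and $x_{c+1}$ otherwise. Choosing a virtual arm leaves the posterior unchanged.

Let $\alpha$ be the fraction of the mass of the wrong cuts that agrees with $c^*$ on the sign of the chosen arm. We claim that the mean of $\alpha$ over the random choice is at most $1/2$.

- If $c\ne c^*$, the total mass agreeing with $c^*$ has mean exactly $1/2$, and it is at least $\alpha$.
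- If $c=c^*$, the mean of $\alpha$ is $\dfrac{(\frac12-r)r+(\frac12-l)l}{p(1-p)}$. This is at most $\frac12$, because $l^2+r^2\ge(1-p)^2/2$.

Since $|\mu_a|\ge\varepsilon$, the log-odds $U$ of $c^*$ increase at each step by at least
$$\xi=-\log\big(\alpha+(1-\alpha)e^{-2\varepsilon(\varepsilon+\zeta)}\big),$$
where $\zeta$ is the standard Gaussian noise of the draw, suitably signed.

The function $\varphi(\alpha)=\mathbb E[\xi\mid\alpha]$ is convex and nonnegative, with $\varphi(0)=2\varepsilon^2$, $\varphi(1/2)=\kappa$ and $\varphi(1)=0$. It is therefore nonincreasing, and $\xi$ has conditional mean at least $\kappa$.

Also, $\xi$ is $2\varepsilon$-Lipschitz in $\zeta$, and $\varphi$ takes values in $[0,2\varepsilon^2]$. So $\xi$ is conditionally sub-Gaussian with variance proxy $5\varepsilon^2$. Since $U_0\ge-h$, Azuma's inequality gives a universal $c_0>0$ such that
$$\mathbb P(U_t\le0)\le e^{-c_0\eta^2\varepsilon^2t}\qquad\text{for }t\ge(1+\eta)h/\kappa .\tag{10}$$

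Run this rule in blocks. Block $k\ge1$ has $Am_k$ steps, where $m_k=\lceil2(\beta+k)/\varepsilon^2\rceil$ and $A\ge2/\eta$ is a large integer depending only on $\eta$. After block $k$, draw the two arms adjacent to the posterior mode $m_k$ times each, without updating the posterior. Return the mode if the signs of both empirical means agree with it.

A given sign is wrong with probability at most $e^{-\beta-k}$, so the total risk is at most $e^{-\beta}$. These checks add at most a fraction $\eta$ to the cost.

Let $k_0$ be the first block that ends at a time $t\ge(1+\eta)h/\kappa$. Then $k_0\lesssim1+\sqrt h$, so block $k_0$ has at most $\eta h/\kappa+C_\eta\beta/\varepsilon^2$ steps. For $k\ge k_0$ and $A$ large enough, (10) shows that the procedure continues after block $k$ with probability at most $3e^{-k}$. The later blocks thus cost at most $C_\eta\beta/\varepsilon^2$ in expectation. ∎

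Let $I$ be the true ideal and set $\beta=\log(4w^2/\eta)$. The algorithm repeats independent *attempts*, each made of a search and a check, until one is accepted.

**Search.** Apply Lemma 11 to the chains in turn. The prior on chain $j$ is the average of the uniform law and of the law of $c_j$ under $\pi$ given the cuts already returned. If the conditioning event is empty, the uniform law is used.

All the returned cuts are right except with probability $\eta/(4w)$. If they are right, the chain rule gives $\sum_jh_j\le\log(1/\pi(I))+w\log2$. In any case $h_j\le2\Lambda$. By (3), the expected cost of the search is at most
$$\frac1\kappa\log\frac1{\pi(I)}+O(\eta)F+C_\eta\frac{w\log(2w)}{\varepsilon^2}.$$

**Check.** Let $J$ be the ideal generated by the returned cuts. For each $a\in\partial J$, let $s\in\{-1,1\}$ be its predicted sign. Draw $a$ until the walk $2\varepsilon s\sum Y$ formed from its fresh observations leaves $(-\beta,L+\log2)$. Accept $J$ if all the walks exit at the top.

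If $J\ne I$, some arm of $\partial J$ has the wrong predicted sign. By Ville's inequality, $J$ is then accepted with probability at most $\delta/2$. If $J=I$, it is rejected with probability at most $2we^{-\beta}$. An attempt therefore ends with the acceptance of $I$ with probability at least $1-\eta$. The expected number of attempts is at most $1/(1-\eta)\le2$, and the total risk is at most $\delta$.

Lorden (1970) bounds the mean overshoot of a random walk with increments $X$ of positive mean by $\mathbb E[X_+^2]/\mathbb E[X]$. For an arm of mean $\pm\varepsilon$ this is at most $4$, and a larger absolute mean only shortens the passage time. By Wald's identity, an arm with the right predicted sign costs at most $(L+5)/(2\varepsilon^2)$ draws in expectation. An arm with the wrong sign costs at most $(\beta+4)/(2\varepsilon^2)$.

Since $\mathbb P(J\ne I)\le\eta$, the expected cost of the check is at most
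$$\frac{|\partial I|\,L}{2\varepsilon^2}+O(\eta)F+C_\eta\frac{w\log(2w)}{\varepsilon^2}.$$

By (9), an attempt costs at most $(1+O(\eta))F+C_\eta w\log(2w)/\varepsilon^2$ in expectation. Multiplying by the expected number of attempts and rescaling $\eta$ completes the proof. ∎
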